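\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{An elementary principal counterexample to the HK-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeley showed that Matui's HK-conjecture fails for certain principal groupoids, namely odometers built from flat manifolds. We give a short proof of this, in every dimension at least four, by counting modulo two. In dimension four the homology has size $16$ and the $K$-theory has size at most $14$. The only $K$-theoretic tools needed for the count are the six-term and Pimsner--Voiculescu exact sequences. We also recover the rational version of the conjecture for these odometers, and Deeley's inequality between the orders of torsion subgroups.
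\end{abstract}

\maketitle

\section*{Introduction}

The HK-conjecture of Matui \cite{Mat16} asserts that the $K$-theory of certain groupoid $C^*$-algebras can be read off from groupoid homology. It holds for many classes of groupoids; see \cite{BDGW, Mat16, Mat26} and their references. Scarparo \cite{Sca} disproved it with an odometer that has non-trivial isotropy. Deeley \cite{Dee} then found principal counterexamples, one from a flat manifold of each dimension $d\ge 9$. Chaiser \cite{Cha} lowered the bound to $d\ge4$, and orientable examples for $d \ge 5$ appear in \cite{CDM}. The conjecture reads as follows.

\begin{conjecture}
If $\G$ is a second countable, \'etale, essentially principal, minimal, ample groupoid, then $K_j(C^*_r(\G))\cong\bigoplus_i H_{j+2i}(\G)$ for $j=0,1$.
\end{conjecture}

Our purpose is to give an elementary proof of its failure in the principal case.

\begin{theorem}\label{main}
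For every $d\ge4$ there are a flat manifold $Y$ of dimension $d$ and an expanding endomorphism of $Y$ whose odometer groupoid $\G$ is second countable, \'etale, principal, minimal and ample, and satisfies
\[
K_0(C^*_r(\G))\oplus K_1(C^*_r(\G))\not\cong\bigoplus_p H_p(\G).
\]
In particular, the HK-conjecture fails for $\G$.
\end{theorem}

The arguments of \cite{Dee, Cha, CDM} move the problem to the manifold by means of the Baum--Connes isomorphism. There they use the Atiyah--Hirzebruch spectral sequence and the cohomology ring of a real Bott manifold. Deeley detects a differential with Steenrod squares and Stiefel--Whitney classes, while Chaiser detects a non-split extension with Chern classes. None of these tools enters our proof of Theorem \ref{main}, and no differential or extension has to be identified.

Instead we measure an abelian group $G$ by $\rho(G)=\dim G/2G+\dim G[2]$. Take $d=4$. The manifold has $16$ cells and zero boundary maps modulo two, which gives $\rho\ge16$ for the homology. The $C^*$-algebra of its fundamental group can be cut into four pieces, which give $\rho\le 8+2+2+2=14$ for the $K$-theory. The saving has a simple source. The reflection $\operatorname{diag}(1,-1)$ of $\Z^2$ is the identity modulo two, but it exchanges the basis vectors $(1,1)$ and $(1,-1)$ of a sublattice of index two. The homology count sees the lattice, and the $K$-theory count sees the sublattice.

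The framework is taken from earlier work. Flat manifold odometers are due to Deeley, building on \cite{ES, Sca}. So is the plan of bounding the $K$-theory from above along an inductive limit while preserving the homology. Our four-manifold is a real Bott manifold \cite{KM}; it is the second of Chaiser's examples, which is mentioned without details in \cite[Section 5.2]{Cha}. Cutting the $C^*$-algebra of a crystallographic group along a dual torus is a standard technique, and Matui \cite{Mat26} has studied the conjecture for poly-$\Z$ groups through the Pimsner--Voiculescu sequence. The contribution here is the count, in particular Proposition \ref{fourteen}.

Two further results of \cite{Dee} are reproved after Theorem \ref{main}, which does not depend on them. One is the rational HK-conjecture for flat manifold odometers (Theorem \ref{rational}), now known much more generally \cite{DW, PY}. The other is the following inequality, obtained in \cite{Dee} for $d\ge9$. Here $T(G)$ is the torsion subgroup of $G$.

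\begin{theorem}\label{torsion}
For every $d\ge6$ there is a flat manifold $Z$ of dimension $d$ such that
\[
|T(K_j(Z))|<\Big|\bigoplus_i T(H_{j+2i}(Z))\Big|\qquad\text{for } j=0,1 .
\]
\end{theorem}

These two complements involve the $K$-homology of a manifold, and for them we do use the Baum--Connes isomorphism.

\section{Preliminaries}

\subsection{Groupoids}
Let a countable group $\Gamma$ act on a Cantor set $\Omega$. The transformation groupoid $\G=\Omega\rtimes\Gamma$ is second countable, Hausdorff, \'etale and ample. It is principal if the action is free, and minimal if the action is minimal. Its invariants are (see \cite{Mat12})
\[
C^*_r(\G)=C(\Omega)\rtimes_r\Gamma,\qquad H_*(\G)=H_*(\Gamma;C(\Omega,\Z)).
\]
All groups below are amenable, so we omit the subscript $r$.

\subsection{Flat manifolds and odometers}\label{secOdo}
Flat manifolds are closed and connected. Such a manifold $Y=\Gamma\backslash\R^d$ is a classifying space for $\Gamma=\pi_1(Y)$, and the translations form a lattice of finite index in $\Gamma$. An expanding endomorphism $g$ of $Y$ is a finite covering with a fixed point \cite{Shub}, which serves as base point; in our example this will be evident. The subgroups $\Gamma_k=g_*^k(\Gamma)$ therefore have finite index and are isomorphic to $\Gamma$. The \emph{odometer} of $g$ is the action of $\Gamma$ on $\Omega=\varprojlim\Omega_k$, where $\Omega_k=\Gamma/\Gamma_k$. We have
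\begin{equation}\label{limit}
C(\Omega)\rtimes\Gamma=\varinjlim\, C(\Omega_k)\rtimes\Gamma,\qquad
C(\Omega_k)\rtimes\Gamma\cong M_{|\Omega_k|}(C^*(\Gamma_k)).
\end{equation}
The second statement is the imprimitivity theorem for a subgroup of finite index; see \cite[Proposition 2.3]{Sca}.

\subsection{Counting modulo two}
For an abelian group $G$, let $G[2]=\{x\in G : 2x=0\}$ and
\[
\rho(G)=\dim_{\F_2}G/2G+\dim_{\F_2}G[2]\in\{0,1,\dots,\infty\}.
\]
Write $H_*$ for the direct sum of all homology groups. If $M$ is a torsion-free $\Gamma$-module, the long exact sequence of $0\to M\xrightarrow{2}M\to M/2M\to0$ gives
\begin{equation}\label{uct}
\rho(H_*(\Gamma;M))=\dim_{\F_2}H_*(\Gamma;M/2M).
\end{equation}
For a $C^*$-algebra $A$, put $\rho(A)=\rho(K_0(A)\oplus K_1(A))$. This number is unchanged by suspension and by passing to matrices, and $\rho(\C)=1$.

\begin{proposition}\label{rules}
Let $A$ be a $C^*$-algebra and $\alpha$ an automorphism of $A$.
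\begin{enumerate}
\item If $I$ is a closed ideal of $A$, then $\rho(A)\le\rho(I)+\rho(A/I)$.
\item $\rho(A\rtimes_\alpha\Z)\le2\rho(A)$.
\item If $A=A_1\oplus A_2$ with $\rho(A_1)=\rho(A_2)=1$, and $\alpha$ exchanges $A_1$ and $A_2$, then $\rho(A\rtimes_\alpha\Z)=2$.
\item If $A=\varinjlim A_k$, then $\rho(A)\le\sup_k\rho(A_k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use $K$-theory modulo two, as in \cite{Sch}. Let $P=C_0(\R P^2\setminus\{\mathrm{pt}\})$. The cell structure of $\R P^2$ gives exact sequences
\[
0\to K_j(A)/2K_j(A)\to K_j(A\otimes P)\to K_{j-1}(A)[2]\to0 .
\]
So $V(A)=K_0(A\otimes P)\oplus K_1(A\otimes P)$ has order $2^{\rho(A)}$. Tensoring with $P$ preserves extensions, crossed products and inductive limits.

The six-term sequence makes $V(I)\to V(A)\to V(A/I)$ exact, which proves (1). The Pimsner--Voiculescu sequence \cite{PV} gives an exact sequence
\[
0\to\operatorname{coker}(1-\alpha_*)\to V(A\rtimes_\alpha\Z)\to\ker(1-\alpha_*)\to0,
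\]
where $\alpha_*$ acts on $V(A)$. This proves (2). In (3), $\alpha_*$ exchanges the summands of $V(A)=\F_2\oplus\F_2$, so the kernel and the cokernel both have order two. For (4), every finite subset of $V(A)=\varinjlim V(A_k)$ lies in the image of a single $V(A_k)$.
\end{proof}

\section{A flat manifold and its odometer}\label{secExample}

Fix $d\ge4$. For $n\in\Z^d$ define an isometry of $\R^d$ by
\begin{equation}\label{gamma}
\gamma_n(x)=\big((-1)^{n_2+n_3}x_1,\ x_2,\ (-1)^{n_4}x_3,\ x_4,\dots,x_d\big)+n .
\end{equation}
The signs depend multiplicatively on $n$ modulo two, and $\gamma_n(m)\equiv n+m$ modulo two for $m\in\Z^d$. Hence $\gamma_n\gamma_m=\gamma_{\gamma_n(m)}$, and $\Gamma=\{\gamma_n : n\in\Z^d\}$ is a group. It contains the translation group $2\Z^d$ with index $2^d$. Formula \eqref{gamma} also defines actions of $\Gamma$ on $(\Z/3^k\Z)^d$ and on $\Z_3^d$, where $\Z_3$ is the ring of $3$-adic integers.

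\begin{proposition}\label{free}
The actions of $\Gamma$ on $\R^d$ and on $\Z_3^d$ are free.
\end{proposition}

\begin{proof}
If $\gamma_n(x)=x$, then $n_2=n_4=\dots=n_d=0$. The third coordinate now gives $n_3=0$, and then the first gives $n_1=0$.
\end{proof}

Thus $Y_d=\Gamma\backslash\R^d$ is a flat manifold. Since $3\gamma_n(x)=\gamma_{3n}(3x)$, multiplication by $3$ descends to an expanding endomorphism $g$ of $Y_d$. It fixes the image of $0$, and $g_*(\gamma_n)=\gamma_{3n}$.

\begin{proposition}\label{hypotheses}
The odometer of $g$ is the action of $\Gamma$ on the Cantor set $\Omega=\Z_3^d$. The groupoid $\G=\Omega\rtimes\Gamma$ is principal and minimal.
\end{proposition}

\begin{proof}
Because $\gamma_n(0)=n$, the action on $(\Z/3^k\Z)^d$ is transitive, and the stabilizer of $0$ is $\{\gamma_n : n\in3^k\Z^d\}=\Gamma_k$. So $\Omega_k=(\Z/3^k\Z)^d$, compatibly in $k$. Transitivity on each $\Omega_k$ makes every orbit in $\Omega$ dense. The action is free by Proposition \ref{free}.
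\end{proof}

\section{The homology and $K$-theory of the odometer}

We keep the notation of Section \ref{secExample}.

\subsection{Homology}

\begin{proposition}\label{homology}
$\rho(H_*(\G))\ge\rho(H_*(Y_d))=2^d$.
\end{proposition}

\begin{proof}
Tile $\R^d$ by the unit cubes with vertices in $\Z^d$. For $I\subseteq\{1,\dots,d\}$, say that a face has type $I$ if it is a translate of $[0,1]^I$. The group $\Gamma$ permutes the faces of type $I$, and does so freely because it acts freely on their centres. Its subgroup $2\Z^d$, of index $2^d$, has exactly $2^d$ orbits on these faces. Hence $\Gamma$ has one orbit, and $Y_d$ has one cell for each $I$.

The boundary of a face of type $I$ consists of two faces of type $I\setminus\{i\}$ for each $i\in I$. So the cellular boundary maps of $Y_d$ vanish modulo two, and
\[
\dim H_*(\Gamma;\F_2)=\dim H_*(Y_d;\F_2)=2^d .
\]

Every $f\in C(\Omega,\F_2)$ factors through some $\Omega_k$; put $\sigma(f)=\sum_{x\in\Omega_k}f(x)$. The fibres of $\Omega_{k+1}\to\Omega_k$ have odd cardinality, so $\sigma(f)$ does not depend on $k$. The linear map $\sigma$ is $\Gamma$-invariant and $\sigma(1)=1$. Therefore $\F_2$ is a direct summand of the $\Gamma$-module $C(\Omega,\F_2)$, and $\dim H_*(\Gamma;C(\Omega,\F_2))\ge2^d$. Now apply \eqref{uct} to $M=\Z$ and to $M=C(\Omega,\Z)$.
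\end{proof}

\subsection{$K$-theory}
Let $U=\T\setminus\{1\}$, and let $J=C_0(U)\rtimes\Z/2\Z$, where the generator $s$ acts by complex conjugation.

\begin{proposition}\label{J}
$K_0(J)\cong\Z$ and $K_1(J)=0$. In particular, $\rho(J)=1$.
\end{proposition}

\begin{proof}
Identify $U$ with $\R$ so that $s$ acts by $x\mapsto-x$. The map
\[
f+f's\longmapsto\begin{pmatrix}f(x)&f'(x)\\ f'(-x)&f(-x)\end{pmatrix},\qquad x\ge0,
\]
followed by a constant change of basis, identifies $J$ with the algebra of functions in $C_0([0,\infty),M_2(\C))$ that are diagonal at $0$. Evaluation at $0$ gives an extension
\[
0\to C_0((0,\infty),M_2(\C))\to J\to\C^2\to0 .
\]
Its exponential map $\Z^2\to\Z$ is $(m,n)\mapsto\pm(m+n)$, and the claim follows from the six-term sequence.
\end{proof}

\begin{proposition}\label{fourteen}
$\rho(C^*(\Gamma))\le14\cdot2^{d-4}$.
\end{proposition}

\begin{proof}
The last $d-4$ coordinates contribute a direct factor $\Z^{d-4}$ to $\Gamma$. By Proposition \ref{rules}(2) we may therefore assume that $d=4$. Put
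\[
a=\gamma_{(1,0,0,0)},\quad u=\gamma_{(0,1,1,0)},\quad v=\gamma_{(0,1,-1,0)},\quad b=\gamma_{(0,1,0,0)},\quad t=\gamma_{(0,0,0,1)} .
\]
Then $\Gamma=N\rtimes\langle t\rangle$, where $N=\{\gamma_n : n_4=0\}$. The translations in $N$ form a subgroup $\Z^3$ of index two with basis $a,u,v$, and $b$ represents the other coset. We read off from \eqref{gamma} that:
\begin{itemize}
\item $b^2=uv$, and conjugation by $b$ inverts $a$ and fixes $u$ and $v$;
\item conjugation by $t$ fixes $a$ and $b$, and exchanges $u$ and $v$.
\end{itemize}
Regard $a,u,v$ as the coordinate functions on $\T^3$, so that
\[
C^*(N)=C(\T^3)\oplus C(\T^3)\,b
\]
as a Banach space. Each locally closed set $W\subseteq\T^3$ that is invariant under $(a,u,v)\mapsto(\bar a,u,v)$ determines a subquotient $B(W)=C_0(W)\oplus C_0(W)\,b$ of $C^*(N)$. Partition $\T^3$ into the sets
\begin{align*}
W_1&=\{1\}\times\T\times\T, & W_2&=U\times\{1\}\times\{1\},\\
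W_3&=(U\times U\times\{1\})\sqcup(U\times\{1\}\times U), & W_4&=U\times U\times U .
\end{align*}
Each $W_i$ is invariant under both $b$ and $t$, and each union $W_1\cup\dots\cup W_i$ is closed. So $C^*(\Gamma)=C^*(N)\rtimes\Z$ has a composition series with factors $B(W_i)\rtimes\Z$, and Proposition \ref{rules}(1) gives
\begin{equation}\label{sum}
\rho(C^*(\Gamma))\le\sum_{i=1}^4\rho(B(W_i)\rtimes\Z).
\end{equation}

First, $B(W_1)=C^*(N/\langle a\rangle)\cong C^*(\Z^2)$, so $\rho(B(W_1))=4$. By Proposition \ref{rules}(2), the first term of \eqref{sum} is at most $8$.

Next let $e$ be one of the four cells $\{(1,1)\}$, $U\times\{1\}$, $\{1\}\times U$, $U\times U$ of $\T^2$. As $e$ is contractible, the function $uv$ has a continuous square root $w$ on $e$. Then $\bar wb$ is a self-adjoint unitary multiplier of $B(U\times e)$, and it acts on $C_0(U\times e)$ by complex conjugation in the first variable. Hence $f+f's\mapsto f+f'\bar wb$ is an isomorphism
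\[
J\otimes C_0(e)=C_0(U\times e)\rtimes\Z/2\Z\ \longrightarrow\ B(U\times e).
\]
Since $e$ is a point, a line or a plane, Proposition \ref{J} gives $\rho(B(U\times e))=1$.

By Proposition \ref{rules}(2), the second and fourth terms of \eqref{sum} are at most $2$. The algebra $B(W_3)$ is a direct sum of two algebras of the form $B(U\times e)$, and $t$ exchanges them. By Proposition \ref{rules}(3), the third term is $2$. The total is at most $8+2+2+2=14$.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Y=Y_d$, with $g$ and $\G$ as in Section \ref{secExample}. By Proposition \ref{hypotheses}, $\G$ is principal and satisfies the hypotheses of the conjecture. Since $\Gamma_k\cong\Gamma$, formula \eqref{limit} and Proposition \ref{rules}(4) give $\rho(C^*(\G))\le\rho(C^*(\Gamma))$. By Propositions \ref{fourteen} and \ref{homology},
\[
\rho\big(K_0(C^*(\G))\oplus K_1(C^*(\G))\big)\le14\cdot2^{d-4}<2^d\le\rho(H_*(\G)).
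\]
So the two groups are not isomorphic.
\end{proof}

The two complements use the following standard facts.
\begin{enumerate}
\item[(a)] For a flat manifold $Y$, the Baum--Connes assembly map $K_j(Y)\to K_j(C^*(\pi_1(Y)))$ is an isomorphism \cite{HK}. It is natural for finite coverings.
\item[(b)] For a finite CW-complex $X$, the Chern character is a natural isomorphism $K_j(X)\otimes\Q\cong\bigoplus_iH_{j+2i}(X;\Q)$.
\end{enumerate}

\begin{theorem}\label{rational}
Let $\G$ be the odometer groupoid of any expanding endomorphism of any flat manifold $Y$. Then for $j=0,1$,
\[
K_j(C^*(\G))\otimes\Q\cong\bigoplus_iH_{j+2i}(Y;\Q)\cong\bigoplus_iH_{j+2i}(\G)\otimes\Q .
\]
\end{theorem}

\begin{proof}
Use the notation of Section \ref{secOdo}. By (a), (b) and passage to the limit, it suffices to show that the inclusion of the constant functions induces isomorphisms
\[
H_p(\Gamma;\Q)\to H_p(\Gamma;C(\Omega_k,\Q)),\qquad
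K_j(C^*(\Gamma))\otimes\Q\to K_j(C(\Omega_k)\rtimes\Gamma)\otimes\Q
\]
for every $k$. In each case the source and target have the same finite dimension. This follows from $\Gamma_k\cong\Gamma$, using Shapiro's lemma in the first case and \eqref{limit} in the second. So we need only prove injectivity. The first map is split by averaging over $\Omega_k$.

For the second, let $m=|\Omega_k|$ and let $\pi$ be the permutation representation of $\Gamma$ on $\ell^2(\Omega_k)$. The homomorphism
\[
\psi\colon C^*(\Gamma)\to M_m(\C)\otimes C^*(\Gamma),\qquad\gamma\mapsto\pi(\gamma)\otimes\gamma,
\]
factors through $C(\Omega_k)\rtimes\Gamma$. Let $\Lambda\subseteq\Gamma$ be the lattice of translations. The restriction $\pi|_\Lambda$ is a sum of characters, and the dual of $\Lambda$ is connected. Hence $\psi_*$ is multiplication by $m$ on the image of $K_j(C^*(\Lambda))$. A finite covering is surjective on rational homology, so by (a) and (b) this image spans $K_j(C^*(\Gamma))\otimes\Q$. Thus $\psi_*$ is rationally injective, and so is the second map.
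\end{proof}

\section{Flat manifolds with less torsion in $K$-homology}

Taking the product with a Klein bottle turns the gap in $\rho$ into a gap between orders of torsion subgroups. For a space $X$, write $K_*(X)=K_0(X)\oplus K_1(X)$.

\begin{proof}[Proof of Theorem \ref{torsion}]
Let $Y=Y_{d-2}$, let $L$ be the Klein bottle, and put $Z=Y\times L$. By (a) and Propositions \ref{homology} and \ref{fourteen},
\begin{equation}\label{strict}
\rho(K_*(Y))<\rho(H_*(Y)).
\end{equation}
We also have
\begin{equation}\label{weak}
|T(K_*(Y))|\le|T(H_*(Y))|,
\end{equation}
by the following argument, which applies to any finite complex and is also used in \cite{Dee}. By (b), the differentials of the Atiyah--Hirzebruch spectral sequence have finite image. So each page is obtained from the previous one by taking subgroups and dividing by finite subgroups, and this cannot increase the order of the torsion. Finally, the order of the torsion in an extension is at most the product of the orders for the subgroup and the quotient.

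Now let $h_j$ denote either $K_j$ or $\bigoplus_iH_{j+2i}$. Both are $2$-periodic homology theories; put $h_*=h_0\oplus h_1$. The $2$-cell of $L$ is attached to $S^1\vee S^1$ along $xyxy^{-1}$, so $\Sigma L\simeq S^2\vee\Sigma\R P^2$. Consequently
\[
h_j(Z)\cong h_j(Y)\oplus h_{j-1}(Y)\oplus Q_j ,
\]
where $Q_j=\tilde h_j(Y_+\wedge\R P^2)$ fits into an exact sequence
\[
0\to h_{j-1}(Y)/2h_{j-1}(Y)\to Q_j\to h_j(Y)[2]\to0 .
\]
The Euler characteristic of $Y$ is zero, so $h_0(Y)$ and $h_1(Y)$ have the same rank $r$. With $r_j=\dim h_j(Y)[2]$, we get $|Q_j|=2^{r+r_0+r_1}$ and $\rho(h_*(Y))=2(r+r_0+r_1)$. Therefore
\[
|T(h_j(Z))|=|T(h_*(Y))|\cdot2^{\rho(h_*(Y))/2}\qquad\text{for } j=0,1 .
\]
By \eqref{strict} and \eqref{weak}, the right-hand side is strictly smaller for $K$-homology than for homology.
\end{proof}

\end{document}
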